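# A Short Proof of the Optimal Hardware-Limited Task-Based Quantizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hardware-limited task-based quantizer estimates a parameter vector using an analog combiner, identical scalar analog-to-digital converters (ADCs), and a digital matrix. Shlezinger, Eldar, and Rodrigues found the system of this form with the smallest mean-squared error (MSE) for linear tasks under an additive quantization noise model. Their derivation uses linear estimation, majorization, a trace inequality, and the Karush–Kuhn–Tucker (KKT) conditions. We give a direct proof of their theorem for any number of ADCs. The task matrix is split in two at the water level. One part is controlled by counting dimensions and the other by the Cauchy–Schwarz inequality. This bounds the distortion of every system, and substitution shows that the stated design meets the bound.

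## I. Introduction

Signals are often digitized in order to estimate some quantity underlying them. When only a few coarse scalar ADCs are available, it helps to combine the observations in analog before they are quantized. The main theorem of Shlezinger, Eldar, and Rodrigues [1, Thm. 1] gives the best linear way to do so when the minimum MSE (MMSE) estimate is linear. The combiner whitens the observations, waterfills over the singular values of the task, and rotates the result so that all ADC inputs have equal variance.

The proof in [1] optimizes one component at a time. It eliminates the digital matrix by linear MMSE estimation, selects the rotation by majorization [2], aligns singular vectors by a trace inequality [3], and allocates the gains by the KKT conditions. The theorem is restated in the survey [4], and its extension to joint sampling and quantization [5] follows the same route. Waterfilling designs of this type go back to linear coding for vector channels [6].

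Closely related matrix problems have been solved with the nuclear norm. Optimizing over the factorizations of the end-to-end map leads to a squared nuclear norm penalty, both in linear source-channel coding [7] and in the analysis of dropout [8], [9]. In particular, Mianjy, Arora, and Vidal [9, Thm. 3.6] obtain for dropout the same singular value threshold that appears below. The shortest treatment of the rank-limited case known to us is that of Hastie *et al.* [10, Thms. 1–2], for the unsquared penalty. It combines the variational formula for the nuclear norm, von Neumann's trace inequality, and a minimization over singular values. These tools can be assembled into another proof of [1, Thm. 1].

### A. Main Contributions

We prove [1, Thm. 1] in full, including the analog combiner, the dynamic range, the digital matrix, and the distortion. Optimality follows from one inequality, Lemma 3, whose proof consists of an identity and two estimates.

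Both routes above decompose the *unknown* system into singular values and vectors and then optimize over them. We decompose only the *given* task matrix, and bound an arbitrary analog-digital pair as it stands. The argument needs no optimal decoder, majorization, von Neumann-type trace inequality, nuclear norm, or Lagrange multipliers. Beyond the singular value decomposition (SVD) and the Cauchy–Schwarz inequality, it uses two elementary matrix facts, and we prove both.

The splitting we use is the one by which Cai, Candès, and Shen certify singular value thresholding in the convex problem without a rank limit [11, Thm. 2.1]. Our contribution is to apply it directly to the two factors, where it separates the limit on the number of ADCs from the quantization noise. We have not seen the theorem proved in this way before.

### B. Organization and Notations

Section II collects the two matrix facts and states the problem. Section III specifies the model and presents the bound and the theorem. Section IV concludes, and the appendix contains the remaining proofs.

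All vectors and matrices are real. We write $\langle X,Y\rangle=\operatorname{Tr}(X^TY)$, and $\|\cdot\|$ denotes the Euclidean norm of a vector or the Frobenius norm of a matrix. We set $a^+=\max(a,0)$. The singular values of a matrix with $n$ columns are listed in descending order and padded with zeros to length $n$. Empty sums are zero.

## II. Preliminaries and Problem Statement

### A. Preliminaries in Matrix Theory

The first fact is the Eckart–Young inequality [12].

**Lemma 1.** *Let $S,X$ be $k\times n$ matrices with $\operatorname{rank}X\le p$, where $1\le p\le n$. If $S$ has singular values $\mu_1,\dots,\mu_n$, then $\|S-X\|^2\ge\sum_{i>p}\mu_i^2$.*

*Proof:* See Appendix A.

The second is a special case of Horn's theorem [13]. It serves only to show that the rotation in the design exists. The construction we give is that of [9, Thm. 2.2].

**Lemma 2.** *For every symmetric $p\times p$ matrix $H$ there is an orthogonal $U$ such that every diagonal entry of $UHU^T$ equals $\operatorname{Tr}(H)/p$.*

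*Proof:* See Appendix B.

### B. Problem Formulation

A zero-mean vector $s\in\mathbb R^k$ is to be estimated from a zero-mean observation $x\in\mathbb R^n$, where $k\le n$ and all entries have finite variance. Fix the number of ADCs $p$, with $1\le p\le n$, and a total budget of $M$ quantization levels.

The system forms $Ax$ with $A\in\mathbb R^{p\times n}$. It quantizes each entry with the same scalar quantizer, which has $\tilde M=\lfloor M^{1/p}\rfloor$ levels. It then multiplies the result by $B\in\mathbb R^{k\times p}$ to produce $\hat s$.

Let $\tilde s=\mathbb E\{s\mid x\}$. By orthogonality, $\mathbb E\|s-\hat s\|^2=\mathbb E\|s-\tilde s\|^2+\mathbb E\|\tilde s-\hat s\|^2$. The first term does not depend on the system, so the goal is to minimize

$$
D(A,B)=\mathbb E\|\tilde s-\hat s\|^2 .
$$

## III. Hardware-Limited Task-Based Quantization Design

### A. Model Assumptions

We work in the model under which [1, Thm. 1] is stated.

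1. **Linear task.** We have $\tilde s=\Gamma x$, and the covariance $\Sigma$ of $x$ is nonsingular. We take $\Gamma\ne0$, since otherwise $B=0$ gives zero distortion.

2. **Dynamic range.** The quantizer is uniform on $[-\gamma,\gamma]$, with spacing $\Delta=2\gamma/\tilde M$. An independent dither, uniform on $[-\Delta/2,\Delta/2]$, is added to each input. The range $\gamma$ is $\eta$ times the largest standard deviation of a dithered input, where $0<\eta<\sqrt3\,\tilde M$ is fixed.

3. **Additive noise.** The ADC output is $Ax+e$, where $\mathbb E\{xe^T\}=0$ and $\mathbb E\{ee^T\}=\sigma^2I_p$ with $\sigma^2=\Delta^2/6$.

The third item is the usual model for dithered quantization [14], and [1] adopts it explicitly after its Lemma 1. Its status is discussed in Subsection III-C.

Define

$$
G=\Gamma\Sigma^{1/2},\qquad F=A\Sigma^{1/2},\qquad
\kappa=\eta^2\Big(1-\frac{\eta^2}{3\tilde M^2}\Big)^{-1},\qquad
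c=\frac{2\kappa}{3\tilde M^2p}.
$$

The matrix $G$ is denoted $\tilde\Gamma$ in [1]. The dither has variance $\Delta^2/12=\gamma^2/(3\tilde M^2)$, so the second assumption reads $\gamma^2=\eta^2\big(\max_l(FF^T)_{ll}+\gamma^2/(3\tilde M^2)\big)$. Solving for $\gamma^2$, and using that a maximum is at least an average, gives

$$
\gamma^2=\kappa\max_l(FF^T)_{ll},\qquad
\sigma^2=\frac{2\gamma^2}{3\tilde M^2}=cp\max_l(FF^T)_{ll}\ \ge\ c\|F\|^2. \tag{1}
$$

Since $\tilde s-\hat s=(\Gamma-BA)x-Be$, the third assumption gives

$$
D(A,B)=\|G-BF\|^2+\sigma^2\|B\|^2 . \tag{2}
$$

### B. Optimal Quantizer Design

Fix an SVD $G=\sum_{i=1}^k\lambda_iw_iv_i^T$, and let $V=[v_1,\dots,v_n]$ be a full orthogonal matrix of right singular vectors. Thus $\lambda_i=0$ for $i>k$, and the $i$th column of $GV$ has norm $\lambda_i$. The following lemma is the main step.

**Lemma 3.** *Let $\tau>0$ and $\mu_i=(\lambda_i-\tau)^+$. For all $B\in\mathbb R^{k\times p}$ and $F\in\mathbb R^{p\times n}$,*

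$$
\|G-BF\|^2+c\|B\|^2\|F\|^2\ \ge\ \sum_{i=1}^n\lambda_i^2-\sum_{i=1}^p\mu_i^2-\frac{\tau^2}{c}. \tag{3}
$$

*Proof:* Cut the singular values at height $\tau$, writing $G=S+R$ with

$$
S=\sum_{i=1}^k\mu_iw_iv_i^T,\qquad R=\sum_{i=1}^k\min(\lambda_i,\tau)\,w_iv_i^T .
$$

Expanding the squares shows that

$$
\|G-BF\|^2=\|G\|^2-\big(\|S\|^2-\|S-BF\|^2\big)-2\langle R,BF\rangle . \tag{4}
$$

Since $BF$ has rank at most $p$, Lemma 1 gives

$$
\|S\|^2-\|S-BF\|^2\le\sum_{i=1}^p\mu_i^2. \tag{5}
$$

Since $R$ has operator norm at most $\tau$, the Cauchy–Schwarz inequality and $2ab\le a^2+b^2$ give

$$
2\langle R,BF\rangle=2\langle RF^T,B\rangle\le2\tau\|F\|\,\|B\|\le\frac{\tau^2}{c}+c\|B\|^2\|F\|^2. \tag{6}
$$

Substituting (5) and (6) into (4) proves (3). ∎

Taking $\tau$ to be the water level yields the theorem.

**Theorem 1** ([1, Thm. 1])**.** *Under the assumptions of Subsection III-A, there is a unique $\zeta>0$ such that*

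$$
c\sum_{i=1}^p(\zeta\lambda_i-1)^+=1. \tag{7}
$$

*The distortion is minimized over all pairs $(A,B)$ by the combiner $A^{\rm o}=U\Lambda V^T\Sigma^{-1/2}$, where*

- *$V$ is the matrix of right singular vectors of $G$;*
- *$\Lambda\in\mathbb R^{p\times n}$ is diagonal, with $\Lambda_{ii}^2=c\,(\zeta\lambda_i-1)^+$;*
- *$U$ is any orthogonal matrix for which $U\Lambda\Lambda^TU^T$ has equal diagonal entries. Such a matrix exists, and this diagonal is weakly majorized by the diagonal of every rotation of $\Lambda\Lambda^T$.*

*The corresponding dynamic range and digital matrix are*

$$
\gamma^2=\frac{\kappa}{p},\qquad
B^{\rm o}=GV\Lambda^T\Big(\Lambda\Lambda^T+\frac{2\gamma^2}{3\tilde M^2}I_p\Big)^{-1}U^T, \tag{8}
$$

*and the minimal distortion is*

$$
D^{\rm o}=\sum_{i=1}^{\min(p,k)}\frac{\lambda_i^2}{(\zeta\lambda_i-1)^++1}+\sum_{i=p+1}^{k}\lambda_i^2 . \tag{9}
$$

*Proof:* See Appendix C.

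Formula (9) covers both of the cases $p\ge k$ and $p<k$ that are displayed separately in [1].

### C. Discussion

The two estimates in Lemma 3 correspond to the two hardware limitations. Estimate (5) uses only that there are $p$ ADCs. Estimate (6) accounts for the growth of the quantization noise with the input power. When $p\ge\operatorname{rank}G$, estimate (5) says only that $\|S-BF\|^2\ge0$, so Lemma 1 is not needed. For smaller $p$, Lemma 1 is the noiseless limit $c\to0$ of the bound being proved.

The value of $c>0$ plays no role in the argument. The proof therefore applies to any additive white noise model whose variance is proportional to the largest input variance. The triangular dither model of [5] is one example.

Finally, the noise variance in the third assumption is a hypothesis of the theorem, here as in [1]. It does not follow from the absence of overload. Without overload, the dithered quantizer rounds each input to one of its two neighboring levels, without bias and independently across entries. This gives the stated lack of correlation. The conditional variance, however, is $\Delta^2\theta(1-\theta)$, where $\theta\in[0,1]$ is the relative position of the input between the two levels. It averages to $\Delta^2/6$ when $\theta$ is uniform, but not in general.

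For example, let $n=k=p=1$, let $s=x=\pm1$ with equal probability, and take $\tilde M=4$, $\eta=2\sqrt3$, and $A=1$. Then $\gamma=4$, the levels are $\pm1$ and $\pm3$, and the ADC reproduces $x$ exactly, whereas (9) equals $2/5$. Thus the theorem is a statement about the additive model, and this assumption cannot be dropped.

## IV. Conclusions

We gave a self-contained proof of the optimal hardware-limited task-based quantizer for linear tasks. Splitting the task matrix at the water level bounds the distortion of all systems at once, and a column-by-column computation shows that the design of [1] attains the bound.

## Appendix

### A. Proof of Lemma 1

Let $P$ be the orthogonal projector onto an $(n-p)$-dimensional subspace of $\ker X$. Let $v_1,\dots,v_n$ be an orthonormal basis of right singular vectors of $S$, and put $t_i=\|Pv_i\|^2$. Then $0\le t_i\le1$ and $\sum_it_i=\operatorname{Tr}P=n-p$. Hence

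$$
\|S-X\|^2\ge\|(S-X)P\|^2=\|SP\|^2=\sum_{i=1}^n\mu_i^2t_i ,
$$

and

$$
\sum_{i=1}^n\mu_i^2t_i-\sum_{i>p}\mu_i^2
=\sum_{i\le p}(\mu_i^2-\mu_p^2)\,t_i+\sum_{i>p}(\mu_p^2-\mu_i^2)(1-t_i)\ \ge0 .\qquad∎
$$

### B. Proof of Lemma 2

We use induction on $p$, the case $p=1$ being trivial. Put $h=\operatorname{Tr}(H)/p$. Let $u$ be the sum of the vectors of an orthonormal eigenbasis of $H$, divided by $\sqrt p$. Then $\|u\|=1$ and $u^THu=h$.

The compression of $H$ to $u^\perp$ is symmetric and has trace $(p-1)h$. By induction, $u^\perp$ has an orthonormal basis $u_2,\dots,u_p$ with $u_l^THu_l=h$ for each $l$. Take $U$ with rows $u^T,u_2^T,\dots,u_p^T$. ∎

### C. Proof of Theorem 1

*The design is well defined.* The left side of (7) is continuous in $\zeta$. It vanishes for $0<\zeta\le1/\lambda_1$ and then increases strictly to infinity, so $\zeta$ exists and is unique. Lemma 2 supplies $U$. By (7), every rotation of $\Lambda\Lambda^T$ has trace $1$, so its $j$ largest diagonal entries sum to at least $j/p$. This is the majorization assertion.

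*No system does better than (9).* Take $\tau=1/\zeta$ in Lemma 3. Multiplying (7) by $\tau^2/c$ gives $\tau^2/c=\tau\sum_{i\le p}\mu_i$. Also, $\mu_i(\mu_i+\tau)=\mu_i\lambda_i$ for every $i$. By (1), (2), and (3), every pair $(A,B)$ therefore satisfies

$$
D(A,B)\ \ge\ \sum_{i=1}^n\lambda_i^2-\sum_{i\le p}\lambda_i\mu_i
=\sum_{i\le p}\lambda_i\min(\lambda_i,\tau)+\sum_{i>p}\lambda_i^2=D^{\rm o}.
$$

The last equality holds because $(\zeta\lambda_i-1)^++1=\max(\lambda_i/\tau,1)$ and $\lambda_i=0$ for $i>k$.

*The design attains (9).* For $A=A^{\rm o}$ we have $F=U\Lambda V^T$, and every diagonal entry of $FF^T$ equals $1/p$. By (1), $\gamma^2=\kappa/p$ and $\sigma^2=2\gamma^2/(3\tilde M^2)=c$.

Put $a_i=\Lambda_{ii}$ for $i\le p$ and $a_i=0$ for $p<i\le n$. By (8), the $i$th columns of $(G-B^{\rm o}F)V$ and, for $i\le p$, of $B^{\rm o}U$ are the $i$th column of $GV$ multiplied by

$$
\frac{c}{a_i^2+c}\qquad\text{and}\qquad\frac{a_i}{a_i^2+c},
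$$

respectively. That column has norm $\lambda_i$, and $U$ and $V$ are orthogonal, so (2) gives

$$
D(A^{\rm o},B^{\rm o})=\sum_{i=1}^n\lambda_i^2\,\frac{c^2+c\,a_i^2}{(a_i^2+c)^2}
=\sum_{i=1}^n\frac{\lambda_i^2}{a_i^2/c+1}=D^{\rm o}.\qquad∎
$$

## References

[1] N. Shlezinger, Y. C. Eldar, and M. R. D. Rodrigues, "Hardware-limited task-based quantization," *IEEE Trans. Signal Process.*, vol. 67, 2019. arXiv:1807.08305.

[2] D. P. Palomar and Y. Jiang, "MIMO transceiver design via majorization theory," *Found. Trends Commun. Inf. Theory*, vol. 3, 2007.

[3] J. B. Lasserre, "A trace inequality for matrix product," *IEEE Trans. Autom. Control*, vol. 40, 1995.

[4] N. Shlezinger and Y. C. Eldar, "Task-based quantization with application to MIMO receivers," arXiv:2002.04290, 2020.

[5] P. Neuhaus, N. Shlezinger, M. Dörpinghaus, Y. C. Eldar, and G. Fettweis, "Task-based analog-to-digital converters," *IEEE Trans. Signal Process.*, vol. 69, pp. 5403–5418, 2021.

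[6] K.-H. Lee and D. P. Petersen, "Optimal linear coding for vector channels," *IEEE Trans. Commun.*, vol. 24, 1976.

[7] E. Johannesson, A. Rantzer, B. Bernhardsson, and A. Ghulchak, "Optimal linear joint source-channel coding with delay constraint," arXiv:1203.6318, 2012.

[8] J. Cavazza, P. Morerio, B. Haeffele, C. Lane, V. Murino, and R. Vidal, "Dropout as a low-rank regularizer for matrix factorization," in *Proc. AISTATS*, 2018. arXiv:1710.05092.

[9] P. Mianjy, R. Arora, and R. Vidal, "On the implicit bias of dropout," in *Proc. ICML*, 2018. arXiv:1806.09777.

[10] T. Hastie, R. Mazumder, J. D. Lee, and R. Zadeh, "Matrix completion and low-rank SVD via fast alternating least squares," *J. Mach. Learn. Res.*, vol. 16, 2015. arXiv:1410.2596.

[11] J.-F. Cai, E. J. Candès, and Z. Shen, "A singular value thresholding algorithm for matrix completion," *SIAM J. Optim.*, vol. 20, 2010.

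[12] C. Eckart and G. Young, "The approximation of one matrix by another of lower rank," *Psychometrika*, vol. 1, 1936.

[13] A. Horn, "Doubly stochastic matrices and the diagonal of a rotation matrix," *Amer. J. Math.*, vol. 76, 1954.

[14] R. M. Gray and T. G. Stockham, "Dithered quantizers," *IEEE Trans. Inf. Theory*, vol. 39, 1993.
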